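\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pp}{\mathfrak{p}}

\title{A Lloyd theorem for diameter perfect Lee codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Etzion asked which diameter perfect Lee (DPL) codes of length $n\ge3$ and diameter $d>4$ exist. For odd $d$ this is the Golomb--Welch problem, recently solved by Chen, Huang and Luo. For even $d$, Zhang and Ge determined the lengths of the linear codes with $d=6$. In this paper, we prove a Lloyd-type necessary condition for every even $d\ge6$, with no assumption of linearity or periodicity. It excludes all $DPL(n,8)$ codes for more than $31\%$ of the lengths $n$. Moreover, for every even $d\ge6$ we show that almost no length admits a $DPL(n,d)$ code over an alphabet whose size has bounded prime exponents. The alphabet may vary with $n$, and the result also covers all linear codes. Etzion's problem is not settled in full.
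\end{abstract}

\section{Introduction}
The \emph{Lee distance} on $\Z^n$ is $d_L(u,v)=\sum_i|u_i-v_i|$, and we write $|v|=d_L(v,0)$. A \emph{Lee code} is a subset $C\subseteq\Z^n$. It is \emph{linear} if it is a subgroup, and it is a code \emph{over $\Z_q$} if $C+q\Z^n=C$. Let
\[S_{n,r}(u)=\{v\in\Z^n:\ d_L(u,v)\le r\}.\]
The code $C$ is \emph{perfect} of radius $r$ if the spheres $S_{n,r}(c)$, $c\in C$, partition $\Z^n$.

Golomb and Welch \cite{GW} conjectured that no such code exists when $n\ge3$ and $r\ge2$; see the survey \cite{HK}. Arithmetic criteria for linear codes were developed in \cite{Kim,ZG17,ZZ,Q,XZ}. Some of them also apply to nonlinear codes when the sphere has prime size, because a lattice tiling then exists whenever a tiling does. The conjecture has now been proved by Chen, Huang and Luo \cite{CHL}.

Diameter perfect codes were introduced in \cite{AAK} and studied in the Lee metric in \cite{E,HA}. An \emph{anticode} of diameter $D$ is a set whose points are at mutual distance at most $D$.

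\begin{definition}
A code $C\subseteq\Z^n$ with minimum distance at least $d$ is a $DPL(n,d)$ code if $\Z^n$ has a tiling by largest anticodes of diameter $d-1$ of which $C$ is a transversal.
\end{definition}

For odd $d$ these are the perfect codes. For $d=2r+2$, the double sphere
\[W=S_{n,r}(0)\cup S_{n,r}(e_1)\]
is a largest anticode of diameter $d-1$; see \cite{AB,HA}. Following a question of Etzion \cite{E}, Horak and AlBdaiwi \cite{HA} conjectured that $(3,6)$ is the only possible pair $(n,d)$ with $n\ge3$ and $d>4$. Zhang and Ge \cite{ZG} constructed a $DPL(11,6)$ code, and proved that a linear $DPL(n,6)$ code with $n\ge3$ exists only for $n=3,11$. The conjecture therefore takes the following form.

\begin{conjecture}\label{conj}
If $n\ge3$, $d>4$ and a $DPL(n,d)$ code exists, then $(n,d)=(3,6)$ or $(11,6)$.
\end{conjecture}

In the Hamming metric, the basic tool for such problems is the theorem of Lloyd \cite{L}, which requires an explicit polynomial to have integer roots. Versions for the Lee metric over a given finite alphabet use association schemes; see \cite{SWS} and the references therein. We give a version with a polynomial in one variable that does not depend on any alphabet. For $d=2r+2$, put
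\[L(x)=[t^r]\,\frac{(1-t^2)^{n-1}}{(1-t)^{x}},\qquad
\nu_k=[t^k]\,\frac{(1+t)^{n-1}}{(1-t)^{n+1}},\]
where $[t^k]$ denotes the coefficient of $t^k$. Then $\nu_r=L(2n)$, and we will see that $|W|=2\nu_r$.

\begin{theorem}\label{lloyd}
Let $r\ge2$ and suppose that there is a $DPL(n,2r+2)$ code. Then for every prime $p>r$ dividing $\nu_r$, at least one of the following holds.
\begin{enumerate}
\item[(1)] $L$ has an integer root $x$ with $x\equiv2n\pmod p$ and $x\ge-\frac{2n}{p-1}$.
\item[(2)] $\sum_{m=1}^{r}m^{2j-1}\nu_{r-m}\equiv0\pmod p$ for some $1\le j\le\frac{p-1}{2}$.
\end{enumerate}
\end{theorem}

The sums in (2) are the analogues, for the double sphere, of the coefficients in the polynomial criteria of \cite{Kim,ZG17,Q,XZ}. Here neither the code nor the size of the sphere is restricted.

\begin{corollary}\label{eight}
There is no $DPL(n,8)$ code if $24n-23$ is not a square and
\[n\equiv\pm3\ (\mathrm{mod}\ 11),\quad n\equiv\pm6\ (\mathrm{mod}\ 19),\quad n\equiv11\ (\mathrm{mod}\ 41)\quad\text{or}\quad n\equiv\pm16\ (\mathrm{mod}\ 43).\]
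These lengths have natural density greater than $0.31$.
\end{corollary}

Our second theorem deals with the primes for which (2) holds as well. Let $v_p$ denote the $p$-adic valuation.

\begin{theorem}\label{almost}
Fix an even $d=2r+2\ge6$, and fix an arbitrary positive integer $e(p)$ for each prime $p>r$. Consider the lengths $n$ for which there is a $DPL(n,d)$ code, linear or not, over some $\Z_q$ with
\begin{equation}\label{tame}
v_p(q)\le e(p)\,v_p(|W|)\quad\text{for all primes $p>r$ dividing $|W|$.}
\end{equation}
These lengths form a set of natural density zero.
\end{theorem}

For example, (\ref{tame}) allows every $q$ that is free of $k$-th powers and every $q$ dividing $|W|^k$, for any fixed $k$. It puts no restriction on the primes $p\le r$. A linear $DPL(n,d)$ code has index $|W|$, so it is a code over $\Z_{|W|}$ and is covered as well.

These results fall short of Conjecture~\ref{conj}. Theorem~\ref{almost} leaves a set of lengths of density zero, and we have not been able to remove the hypothesis (\ref{tame}).

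The paper is organized as follows. In Section~\ref{pre}, we recall group rings and show that an arbitrary DPL code yields an equation in a cyclotomic field. In Section~\ref{sec3}, we study this equation $p$-adically and prove Theorem~\ref{lloyd} and Corollary~\ref{eight}. In Section~\ref{sec4}, we study it at the real places and prove Theorem~\ref{almost}.

\section{Preliminaries}\label{pre}
\subsection{Group ring and tilings}
We write the elements of the group ring $\Z[\Z^n]$ as finite sums $A=\sum_v a_vX^v$, and identify a finite set with the sum of its elements. Put $|A|=\sum_va_v$ and $A^{(t)}=\sum_v a_vX^{tv}$. For a character $\chi$ of $\Z^n$, put $\chi(A)=\sum_va_v\chi(v)$. The group ring acts on functions by
\[(Af)(z)=\sum_va_vf(z-v).\]
Thus the translates $A+b$, $b\in B$, of a finite set $A$ tile $\Z^n$ if and only if $A\,1_B=1$.

We fix a translation-invariant mean $M$ on the bounded real functions on $\Z^n$. It exists because $\Z^n$ is abelian. We also need the dilation lemma, which goes back to Tijdeman \cite{T}.

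\begin{lemma}[{\cite[Corollary 25]{HK}}]\label{dil}
Let $A\subset\Z^n$ be finite and $A\,1_B=1$. If $t$ is a positive integer with $\gcd(t,|A|)=1$, then $A^{(t)}1_B=1$.
\end{lemma}

The next lemma replaces the finite quotient group, which is available only for linear codes. In dimension one it is a part of the condition (T1) of Coven and Meyerowitz \cite{CM}. The use of Lemma~\ref{dil} to constrain the spectrum of a tiling follows \cite{B,GT}.

\begin{lemma}\label{zero}
Let $A\subset\Z^n$ be finite, let $A\,1_B=1$, and let $p$ be a prime dividing $|A|$. Then there is a character $\chi$ of $p$-power order with $\chi(A)=0$. If $B+q\Z^n=B$, then $\chi$ can be chosen of order dividing $p^{v_p(q)}$.
\end{lemma}
\begin{proof}
Put $V=|A|$ and $u=1_B-\frac1V$. The function $v\mapsto M\big(u(\cdot)u(\cdot+v)\big)$ is positive definite. By Bochner's theorem, there is a finite positive measure $\mu$ on the group of characters of $\Z^n$ such that
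\begin{equation}\label{boch}
M\big((Gu)^2\big)=\int|\theta(G)|^2\,d\mu(\theta)\qquad\text{for all }G\in\Z[\Z^n].
\end{equation}
By Lemma~\ref{dil}, $A^{(1+kV)}u=0$ for all $k\ge0$. Hence $\mu$ is concentrated on the set $Z$ of characters $\theta$ satisfying
\[\sum_{a\in A}\theta(a)\big(\theta(a)^V\big)^k=0\qquad\text{for all }k\ge0.\]

Let $\theta\in Z$, and divide $A$ into classes according to the value of $\theta(a)^V$. By the Vandermonde determinant, the sum of $\theta(a)$ over each class is zero. Let $\Lambda$ be the subgroup generated by the differences of elements in a common class.

Suppose that $\theta(v)$ has $p$-power order for each such difference $v$. The roots of unity of $p$-power order form a divisible group, so $\theta|_\Lambda$ extends to a character $\chi$ of $\Z^n$ of $p$-power order. The ratio $\chi/\theta$ is constant on each class. Therefore $\chi(A)=0$, as required.

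We may thus assume that for every $\theta\in Z$ there is some $v\in A-A$ such that the order $m$ of $\theta(v)$ divides $V$ and is not a power of $p$. In particular $m>1$. Let $\Phi_m$ be the $m$-th cyclotomic polynomial, and put
\[G=\prod_{v\in A-A}\ \prod_{m}\Phi_m(X^v),\]
where $m$ runs over the divisors of $V$ that are not powers of $p$. Then $\theta(G)=0$ on $Z$, so $M((Gu)^2)=0$ by (\ref{boch}). On the other hand, each $\Phi_m(1)$ is $1$ or a prime other than $p$. Hence $|G|/V$ is not an integer, and
\[Gu=G\,1_B-\frac{|G|}{V}\]
has absolute value at least $1/V$ everywhere. This is a contradiction.

Now suppose that $B+q\Z^n=B$. Let $\bar B$ be the image of $B$ in $\Z_q^n$, so that $V|\bar B|=q^n$, and let $a=v_p(q)$. For every nontrivial character $\chi$ of the quotient $\Z_{p^a}^n$ we have $\chi(A)\chi(\bar B)=0$. If $\chi(A)$ is never zero, then $\bar B$ is equidistributed over $\Z_{p^a}^n$. Then $p^{an}$ divides $|\bar B|$, which contradicts $p\mid V$.
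\end{proof}

\subsection{Group ring representation of $DPL(n,d)$ codes}
From now on $d=2r+2$ and $r\ge2$.

\begin{lemma}\label{tile}
If there is a $DPL(n,d)$ code $C$, then $\Z^n$ is tiled by translates of $W$. If $C$ is a code over some $\Z_q$, then $W1_C=1$.
\end{lemma}
\begin{proof}
Since $W$ has diameter less than $d$, we have $W1_C\le1$. Let $a_v(c)=1$ if $c\in C$ and $c+v$ lies in the anticode containing $c$, and let $a_v(c)=0$ otherwise. Then
\[\sum_{|v|<d}X^va_v=1,\qquad\sum_{|v|<d}a_v\le|W|\,1_C.\]
Taking means gives $1\le|W|\,M(1_C)=M(W1_C)$. Hence the set $U$ of points not covered by $W+C$ satisfies $M(1_U)=0$.

If $C$ is a code over $\Z_q$, then $U$ is periodic, and so it is empty. In general, finitely many translates of $U$ cannot cover $\Z^n$, so there are arbitrarily large cubes disjoint from $U$. Translate their centres to the origin and pass to a pointwise convergent subsequence of the corresponding translates of $1_C$. The limit is a tiling by $W$.
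\end{proof}

Put
\[T=\sum_{i=1}^n\big(X^{e_i}+X^{-e_i}\big),\qquad E_k=\{v\in\Z^n:\ |v|\le k,\ |v|\equiv k\ (\mathrm{mod}\ 2)\},\]
and define the polynomial
\begin{equation}\label{F}
F_n(y_1,\dots,y_r)=[t^r]\ (1-t^2)^{n-1}\exp\Big(\sum_{m=1}^r\frac{y_mt^m}{m}\Big).
\end{equation}
Its coefficients are $p$-integral for every prime $p>r$. The factorization in the next lemma appears for $r=2$ in \cite{ZG}.

\begin{lemma}\label{factor}
We have $W=(1+X^{e_1})E_r$, $E_r=F_n(T,T^{(2)},\dots,T^{(r)})$ and $|E_k|=\nu_k$.
\end{lemma}
\begin{proof}
Let $v\in S_{n,r}(e_1)$ with $|v|\equiv r\pmod2$. Then $|v-e_1|\le r-1$ by parity, so $|v|\le r$. Hence the points of $W$ with $|v|\equiv r\pmod 2$ form $E_r$. The map $v\mapsto e_1-v$ preserves $W$ and changes the parity of $|v|$, so the remaining points form $e_1+E_r$.

For one coordinate, $\sum_{a\in\Z}t^{|a|}Y^a=\frac{1-t^2}{(1-tY)(1-tY^{-1})}$. Multiplying over the coordinates and dividing by $1-t^2$, we get
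\[\sum_{k\ge0}E_kt^k=(1-t^2)^{n-1}\exp\Big(\sum_{m\ge1}\frac{T^{(m)}t^m}{m}\Big).\]
This gives the second assertion. Applying the trivial character gives the third.
\end{proof}

Let $p>r$ be a prime, so $p$ is odd, and let $\zeta$ be a primitive $p^a$-th root of unity with $a\ge1$. Let $\pp=(1-\zeta)$, and for $p\nmid s$ let $\sigma_s$ be the automorphism of $\Q(\zeta)$ with $\sigma_s\zeta=\zeta^s$.

\begin{proposition}\label{equation}
Suppose that there is a $DPL(n,d)$ code, and let $p>r$ be a prime dividing $\nu_r$. Then for some $a\ge1$ there is a totally real $x\in\Z[\zeta]$, which is a sum of $2n$ powers of $\zeta$, such that
\begin{equation}\label{main}
F_n(\sigma_1x,\sigma_2x,\dots,\sigma_rx)=0,\qquad x\equiv2n\pmod\pp.
\end{equation}
If the code is over $\Z_q$, then we may take any $a\ge v_p(q)$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{zero} and~\ref{tile}, there is a character $\chi$ of order dividing $p^a$ with $\chi(W)=0$. Since $p$ is odd, $1+\chi(e_1)\ne0$. Hence $\chi(E_r)=0$ by Lemma~\ref{factor}. Put $x=\chi(T)$, which is totally real because $T=T^{(-1)}$. For $m\le r<p$ we have $\chi(T^{(m)})=\sigma_mx$, which gives the equation. The congruence follows from $\zeta\equiv1\pmod\pp$.
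\end{proof}

Since the Galois group is abelian, every conjugate of $x$ also satisfies (\ref{main}).

\section{Proof of Theorem~\ref{lloyd}}\label{sec3}
\subsection{The two alternatives}
Let $x$ be given by Proposition~\ref{equation}. We distinguish two cases.

\medskip
{\bf Case 1: $x\in\Q$.}

Then $x$ is an integer with $x\equiv2n\pmod p$, and $\sigma_mx=x$ for all $m$. By (\ref{F}) and (\ref{main}),
\[L(x)=F_n(x,\dots,x)=0.\]
The average of the conjugates of a power of $\zeta$ is $1$, $0$ or $-\frac1{p-1}$. Since $x$ is a rational sum of $2n$ such powers, $x\ge-\frac{2n}{p-1}$. Thus (1) holds.

\medskip
{\bf Case 2: $x\notin\Q$.}

Choose a conjugate $x'\ne x$ and put $\eta=x-x'$. Let $i\ge1$ be the $\pp$-adic valuation of $\eta$. We have $\sigma_s(1-\zeta)\equiv s(1-\zeta)\pmod{\pp^2}$, and $\sigma_s$ acts trivially on the residue field. Therefore
\begin{equation}\label{act}
\sigma_s\eta\equiv s^i\eta\pmod{\pp^{i+1}}.
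\end{equation}
Since $\eta$ is real and $p$ is odd, the case $s=-1$ shows that $i$ is even, say $i=2j$.

Write
\[F_n(y)-F_n(y')=\sum_{m=1}^rA_m(y,y')\,(y_m-y_m'),\]
where the $A_m$ are polynomials with $p$-integral coefficients and $A_m(y,y)=\partial F_n/\partial y_m$. Substitute $y_m=\sigma_mx$ and $y'_m=\sigma_mx'$. The left side vanishes by (\ref{main}). All the arguments are congruent to $2n$ modulo $\pp$, so by (\ref{F}),
\[A_m(y,y')\equiv\frac{\partial F_n}{\partial y_m}(2n,\dots,2n)=\frac{\nu_{r-m}}{m}\pmod\pp.\]
Together with (\ref{act}), this gives
\[0\equiv\eta\sum_{m=1}^rm^{2j-1}\nu_{r-m}\pmod{\pp^{i+1}}.\]
Hence the sum is divisible by $p$. Its residue depends only on $j$ modulo $\frac{p-1}2$, so (2) holds. This completes the proof of Theorem~\ref{lloyd}.\qed

\subsection{Diameters 6 and 8}
For $d=6$ we have $\nu_2=2n^2+1$ and $2L(x)=x^2+x-2n+2$. The discriminant $8n-7$ is the parameter $\Delta$ of the partial difference set in \cite{ZG}. For the $DPL(11,6)$ code we have $\nu_2=3^5$, and $L$ has the roots $4$ and $-5$, both congruent to $22$ modulo $3$. For the $DPL(3,6)$ code we have $\nu_2=19$ and $L$ has no integer root, but (2) holds with $j=3$, since $6+2^5=38$. So the second alternative cannot be omitted.

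\begin{proof}[Proof of Corollary~\ref{eight}]
For $r=3$ we have
\[\nu_0=1,\quad\nu_1=2n,\quad\nu_2=2n^2+1,\quad\nu_3=\tfrac43n(n^2+2),\]
and
\[6L(x)=x(x^2+3x+8-6n).\]
Let $p\ge5$ be a prime dividing $n^2+2$. Then $p\mid\nu_3$ and $p\nmid2n$. A root as in (1) is therefore nonzero, and it exists only if $24n-23$ is a square.

Using $n^2\equiv-2\pmod p$, three times the sum in (2) is congruent to $3n\cdot4^j+9^j-9$. Hence (2) holds if and only if $3n$ lies, modulo $p$, in
\[R_p=\Big\{(9-9^j)\,4^{-j}:\ 1\le j\le\tfrac{p-1}2\Big\}.\]
These sets are as follows.
\begin{center}\small
\begin{tabular}{c|c|c|l}
$p$&$n$&$3n$&$R_p$\\\hline
11&$\pm3$&$9,\,2$&$0,1,5,8$\\
19&$\pm6$&$18,\,1$&$0,3,4,5,6,8,13$\\
41&$11$&$33$&$0,1,4,5,8,9,10,16,18,21,23,25,31,37,39,40$\\
43&$\pm16$&$5,\,38$&$0,1,3,6,8,10,16,17,18,19,20,21,26,27,32,36,37$
\end{tabular}
\end{center}
In each row $p\mid n^2+2$ and $3n\notin R_p$, so Theorem~\ref{lloyd} gives the nonexistence. The lengths with $24n-23$ a square have density zero. By the Chinese remainder theorem, the excluded lengths have density
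\[1-\frac9{11}\cdot\frac{17}{19}\cdot\frac{40}{41}\cdot\frac{41}{43}=\frac{2867}{8987}>0.31.\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{almost}}\label{sec4}
We first show that the conjugates of a solution of (\ref{main}) lie near $\sqrt{2n}$ times the roots of a Hermite polynomial. Two solutions for nearby lengths that select the same roots must then coincide. This bounds the number of lengths for each fixed cyclotomic field, and a sieve finishes the proof.

\subsection{A fixed cyclotomic field}
Let
\[H(w)=[t^r]\exp\big(wt-t^2/2\big).\]
Then $r!H$ is the Hermite polynomial of degree $r$, so $H$ has $r$ distinct real roots.

\begin{lemma}\label{hermite}
There is a real polynomial $R(w_1,\dots,w_r,\varepsilon)$, depending only on $r$ and of total degree at most $r-1$ in $w_1,\dots,w_r$, such that for $\varepsilon=(2n)^{-1/2}$,
\[\varepsilon^rF_n(w_1/\varepsilon,\dots,w_r/\varepsilon)=H(w_1)+\varepsilon R(w_1,\dots,w_r,\varepsilon).\]
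\end{lemma}
\begin{proof}
Replace $t$ by $\varepsilon t$ in (\ref{F}) and use $n=\frac12\varepsilon^{-2}$. The left side becomes
\[[t^r]\exp\Big(\sum_{m=1}^r\frac{\varepsilon^{m-1}w_mt^m}{m}-\sum_{m\ge1}\Big(\frac{\varepsilon^{2m-2}}2-\varepsilon^{2m}\Big)\frac{t^{2m}}m\Big).\]
This is a polynomial in $w_1,\dots,w_r,\varepsilon$ that equals $H(w_1)$ at $\varepsilon=0$. Its only term of degree at least $r$ in $w_1,\dots,w_r$ is $w_1^r/r!$.
\end{proof}

For a prime $p>r$ and $a\ge1$, let $\mathcal N(p,a)$ be the set of lengths $n$ with $p\nmid n$ for which (\ref{main}) has a totally real solution $x\in\Z[\zeta]$, where $\zeta$ has order $p^a$.

\begin{proposition}\label{count}
The number of $n\le Y$ in $\mathcal N(p,a)$ is $O(r^{p^a}\sqrt Y)$, with an implied constant depending only on $r$.
\end{proposition}
\begin{proof}
All the constants $c_1,c_2,\dots$ are positive and depend only on $r$. Let $\Gamma=(\Z/p^a\Z)^*$. For each $n\in\mathcal N(p,a)$, choose a solution $x$ and put
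\[\varepsilon=(2n)^{-1/2},\qquad w_s=\varepsilon\,\sigma_sx\quad(s\in\Gamma).\]
Applying $\sigma_s$ to (\ref{main}) and using Lemma~\ref{hermite}, we obtain
\begin{equation}\label{sys}
H(w_s)=-\varepsilon R(w_s,w_{2s},\dots,w_{rs},\varepsilon)\qquad\text{for all }s\in\Gamma.
\end{equation}

Choose $s$ with $|w_s|$ maximal. The left side of (\ref{sys}) has degree $r$ in $w_s$, while the right side is at most $c_1(1+|w_s|)^{r-1}$ in absolute value. Hence all $|w_s|\le c_2$, and then $|H(w_s)|\le c_3\varepsilon$ for all $s$.

Fix disjoint intervals $I_1,\dots,I_r$, each containing one root of $H$ in its interior, on which $|H'|\ge c_4$. If $n$ exceeds a constant depending only on $r$, then every $w_s$ lies in one of these intervals. We discard the smaller $n$. The resulting map $\Gamma\to\{1,\dots,r\}$ is called the \emph{pattern} of $n$. There are at most $r^{p^a}$ patterns.

Let $n\le n'$ have the same pattern. Denote the data of $n'$ by $x',\varepsilon',w'_s$, and put $\delta=\max_s|w_s-w_s'|$. Subtract the two systems (\ref{sys}). By the mean value theorem and the bound $c_2$,
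\[c_4\delta\le c_5\big(\varepsilon\delta+\varepsilon-\varepsilon'\big).\]
After discarding again a bounded number of lengths, we have $c_5\varepsilon\le c_4/2$, and so $\delta\le c_6(\varepsilon-\varepsilon')$. Since
\[\frac{\varepsilon-\varepsilon'}{\varepsilon}=\frac{\sqrt{2n'}-\sqrt{2n}}{\sqrt{2n'}}\le\sqrt{2n'}-\sqrt{2n},\]
it follows that for all $s\in\Gamma$,
\[|\sigma_s(x-x')|\le\frac{\delta}{\varepsilon}+c_2\Big(\frac1{\varepsilon'}-\frac1\varepsilon\Big)\le c_7\big(\sqrt{2n'}-\sqrt{2n}\big).\]
If $\sqrt{2n'}-\sqrt{2n}<1/c_7$, then all conjugates of the algebraic integer $x-x'$ have absolute value less than $1$. Hence $x=x'$.

It remains to bound the number of lengths with a given $x$. We have $x\ne0$, because $x\equiv2n\not\equiv0\pmod\pp$. Put $k=\lfloor r/2\rfloor$. By (\ref{F}), for fixed $x$ the expression $F_n(\sigma_1x,\dots,\sigma_rx)$ is a polynomial in $n$ of degree $k$. Its leading coefficient is $(-1)^k/k!$ if $r$ is even, and $(-1)^kx/k!$ if $r$ is odd. So at most $k$ lengths share the same $x$.

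Cover $[0,\sqrt{2Y}]$ by $O(\sqrt Y)$ intervals of length $1/(2c_7)$. For each pattern and each interval, at most $k$ lengths $n$ have that pattern and have $\sqrt{2n}$ in that interval. The bound follows.
\end{proof}

\subsection{The sieve}
\begin{lemma}\label{poly}
As a polynomial in $n$, we have $r!\,\nu_r=n^\ell g(n)$, where $\ell\ge0$ and $g\in\Z[n]$ is nonconstant with $g(0)\ne0$.
\end{lemma}
\begin{proof}
We have $\nu_r=\sum_{j=0}^r\binom{n-1}{j}\binom{n+r-j}{r-j}$. Hence $r!\,\nu_r$ has integer coefficients and leading term $2^rn^r$. Its value at $n=1$ is $(r+1)!$, which exceeds $2^r$ for $r\ge2$. So it is not a monomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{almost}]
Let $\mathcal P$ be the set of primes $p>r$ with $p\nmid g(0)$ for which $g$ has a root modulo $p$. It contains all but finitely many of the primes that split completely in the splitting field of $g$. By the Chebotarev density theorem, $\sum_{p\in\mathcal P}1/p$ diverges. If $p\in\mathcal P$ and $p\mid g(n)$, then $p\mid\nu_r$ and $p\nmid n$.

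Let $\kappa>0$. Choose a finite set $\mathcal P_0\subset\mathcal P$ with
\[\prod_{p\in\mathcal P_0}\Big(1-\frac1p\Big)<\kappa.\]
By the Chinese remainder theorem, the lengths $n$ for which no $p\in\mathcal P_0$ divides $g(n)$ have density less than $\kappa$.

A nonzero polynomial has only finitely many $p$-adic roots. So for each $p$, the density of the lengths with $p^K\mid\nu_r$ tends to zero as $K\to\infty$. Choose $K$ so that the lengths with $p^K\mid\nu_r$ for some $p\in\mathcal P_0$ have density less than $\kappa$.

Let $n$ lie outside these two sets, and suppose that there is a $DPL(n,d)$ code over $\Z_q$ satisfying (\ref{tame}). Choose $p\in\mathcal P_0$ dividing $g(n)$. Since $|W|=2\nu_r$ and $p$ is odd, we have $v_p(q)\le e(p)K$. Proposition~\ref{equation} gives
\[n\in\bigcup_{p\in\mathcal P_0}\mathcal N\big(p,e(p)K\big).\]
This finite union has density zero by Proposition~\ref{count}. Hence the lengths in the theorem have upper density at most $2\kappa$. Since $\kappa$ is arbitrary, the proof is complete.
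\end{proof}

\end{document}
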